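# Density is the exact exponent for oriented and edge-coloured homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a class of graphs have density $D$ and acyclic chromatic number at most $r$. We prove that, for every $k\ge2$, its smallest universal target for $k$-edge-coloured homomorphisms has between $k^D$ and $C(D+1)^9r^2k^D$ vertices, where $C$ is an absolute constant. The same holds for oriented and mixed graphs. The exponents of $k$ and $r$ are optimal. This proves a conjecture of Guśpiel and Gutowski in full.

We also prove that graphs of maximum degree $\Delta$ have oriented chromatic number $O(\Delta^42^{\Delta/2})$. This closes, up to a polynomial factor, the gap between $2^{\Delta/2}$ and $O(\Delta^22^\Delta)$ left by Kostochka, Sopena and Zhu in 1997. As a further application, the maximum oriented chromatic number in Euler genus $g$ is $\Theta(g/\log g)$.

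## 1. Introduction

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. The *density* $D(G)$ is the maximum of $|E(G')|/|V(G')|$ over nonempty subgraphs $G'$ of $G$. The density of a class is the supremum of the densities of its members. The *acyclic chromatic number* $\chi_a(G)$ is the least number of colours in a proper colouring in which any two colour classes induce a forest.

An *alphabet* is a set $\Sigma$ of size $k\ge2$ with an involution $a\mapsto\bar a$. A *$\Sigma$-graph* is a graph with a label $\gamma(u,v)\in\Sigma$ on each ordered pair of adjacent vertices, such that $\gamma(v,u)=\overline{\gamma(u,v)}$. A *homomorphism* is a vertex map that preserves adjacency and labels.

The identity involution gives $k$-edge-coloured graphs. Two letters exchanged by the involution give oriented graphs. General alphabets give the coloured mixed graphs of Nešetřil and Raspaud [16].

For a class $\mathcal F$ of graphs, let $\lambda_{\mathcal F}(\Sigma)$ be the least order of a $\Sigma$-graph to which every $\Sigma$-graph with underlying graph in $\mathcal F$ has a homomorphism. The *oriented chromatic number* $\chi_o(G)$ is the least $N$ such that every orientation of $G$ maps to some oriented graph on $N$ vertices.

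### Previous results

Suppose $\mathcal F$ has density $D$ and acyclic chromatic number at most $r$. The bound $\lambda_{\mathcal F}(\Sigma)\le rk^{r-1}$ is due to Raspaud and Sopena [17], Alon and Marshall [1], and Nešetřil and Raspaud [16].

For edge-coloured graphs, Guśpiel and Gutowski [12] showed that bounded acyclic chromatic number is also necessary for a universal target to exist. They proved

$$k^D\le\lambda_{\mathcal F}(\Sigma)\le 8dr^4\binom{8dr^4}{d}k^d,\qquad d=\lceil D\rceil. \tag{1}$$

They conjectured that $\lambda_{\mathcal F}=\Theta(k^D)$ for each such class, suggested that the constant could be improved, and asked about mixed graphs. Guśpiel [11] proved the conjecture for rational $D$, with a constant depending on the class.

The leading factor in (1) is $r^{\Theta(d)}$, so it overwhelms $k^D$ in the classical case $k=2$. In that case the exponential growth rate was unknown even for graphs of maximum degree $\Delta$. Kostochka, Sopena and Zhu [15] proved

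$$2^{\Delta/2}\le\max_{\Delta(G)\le\Delta}\chi_o(G)\le2\Delta^22^\Delta .$$

The best previous upper bound is $(2\ln2+o(1))\Delta^22^\Delta$, due to Clow and Stacho [5]; see [4] for a recent account. The same gap in the exponent remained for 2-edge-coloured and mixed graphs [6, 7]. For randomly oriented random $\Delta$-regular graphs, Gunderson and Nir [10] obtained the bounds $2^{\Delta/2}$ and $O(e^{\Delta/2})$.

### New results

**Theorem 1.** *There is an absolute constant $C$ such that, for every class $\mathcal F$ of density $D$ and acyclic chromatic number at most $r$, and every alphabet $\Sigma$ of size $k\ge2$,*

$$k^D\le\lambda_{\mathcal F}(\Sigma)\le C(D+1)^9r^2k^D .$$

This proves the conjecture of [12] for every real $D$, replaces the factor $r^{\Theta(d)}$ by a polynomial, and covers mixed graphs.

The factor $r^2$ cannot be replaced by $o(r^2)$. Indeed, the graph obtained by subdividing each edge of $K_n$ once has density below $2$ and acyclic chromatic number $O(\sqrt n)$ [20]. If the two labels read from each subdivision vertex differ, then the $n$ original vertices must have distinct images.

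**Theorem 2.** *For every $k\ge2$ there is a constant $C_k$ such that, for every class $\mathcal F$ of density $D$ and maximum degree at most $\Delta$, where $\Delta\ge1$, and every alphabet $\Sigma$ of size $k$,*

$$\lambda_{\mathcal F}(\Sigma)\le C_k\Delta^4k^D .$$

*In particular,*

$$2^{\Delta/2}\le\max_{\Delta(G)\le\Delta}\chi_o(G)\le C_2\Delta^42^{\Delta/2}.$$

With the lower bound of [10], this also determines the exponential growth rate for random regular graphs.

**Corollary 3.**

*(a) The maximum oriented chromatic number of a graph of Euler genus at most $g$ is $\Theta(g/\log g)$.*

*(b) The maximum oriented chromatic number of a $K_t$-minor-free graph is $2^{(\alpha+o(1))t\sqrt{\ln t}}$, where $\alpha=0.319\ldots$ is Thomason's constant.*

*(c) Every $n$-vertex graph $G$ of density $D$ satisfies $\chi_o(G)=O\big((D+1)^{10}2^D\sqrt n\big)$.*

For (a), the previous bounds were $\Omega(g/\log g)$ and $O(g\log g)$, due to Clow [3]. Part (c) improves Clow's bound $O(d^28^d\sqrt n)$ for $d$-degenerate graphs [4], since such graphs have $D\le d$.

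### Method

A greedy construction makes each vertex responsible for all edges to earlier vertices. This puts the degeneracy in the exponent, and the degeneracy can be twice the density.

We instead obtain all vertex images at once from a square linear system. The system is initially invertible for a trivial reason, but its coefficients are expensive to record. We replace the coefficients, one vertex at a time, by members of a fixed family of polynomial size, preserving invertibility at each step. This proves Theorem 2 (Section 3).

Theorem 1 needs two more ingredients. Section 4 gives the optimal dependence on $r$. Section 5 handles the fractional part of $D$ by a code for forests.

Implied constants are absolute unless a subscript indicates otherwise.

## 2. Preliminaries

**The lower bound.** We recall the counting argument of [12]. Suppose a universal target has $N$ vertices, and let $G'$ be a subgraph of a member of $\mathcal F$. Different labellings of $G'$ require different maps to the target. Hence $k^{|E(G')|}\le N^{|V(G')|}$, and so $N\ge k^D$.

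For the oriented alphabet, $\chi_o(G)\le\lambda_{\mathcal F}(\Sigma)$ for all $G\in\mathcal F$. If $\mathcal F$ is closed under disjoint unions and $\lambda_{\mathcal F}(\Sigma)$ is finite, then

$$\max_{G\in\mathcal F}\chi_o(G)=\lambda_{\mathcal F}(\Sigma). \tag{2}$$

To see this, choose for each of the finitely many smaller targets an oriented graph over $\mathcal F$ that does not map to it. Their disjoint union maps to none of these targets.

**Codes.** Put $I_k=\{0,\dots,k-1\}$. A *code* consists of a finite set $X$, a map $\pi$ from $X$ to a linearly ordered set $A$, and a function $f:X\times X\to I_k$.

The code *serves* a graph $G$ if there is a proper colouring $c:V(G)\to A$ with the following property. For every $\phi:E(G)\to I_k$ there is a map $h:V(G)\to X$ such that $\pi\circ h=c$ and

$$f(h(u),h(v))=\phi(uv)\qquad\text{for every edge }uv\text{ with }c(u)<c(v).$$

**Lemma 4.** *If a code on $X$ serves every graph in $\mathcal F$, then $\lambda_{\mathcal F}(\Sigma)\le|X|$ for every alphabet $\Sigma$ of size $k$.*

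*Proof.* Identify $\Sigma$ with $I_k$. Join $x,x'\in X$ whenever $\pi(x)<\pi(x')$. Label $(x,x')$ by $f(x,x')$ and label $(x',x)$ by $\overline{f(x,x')}$. Given a $\Sigma$-graph $(G,\gamma)$ with $G\in\mathcal F$, set $\phi(uv)=\gamma(u,v)$, where $c(u)<c(v)$. The resulting map $h$ is a homomorphism. ∎

Throughout Sections 3–6, orientations are auxiliary and are unrelated to the labels being encoded.

## 3. The linear code

Fix an integer $K\ge2$ and let $R=\mathbb Z/K\mathbb Z$. Let $\omega$ be the number of distinct primes dividing $K$, and let $\rho$ be their product. Fix integers $1\le m\le s$.

The next lemma provides a version, over $R$, of the rank-preserving families of matrices used by Gabizon and Raz [9].

**Lemma 5.** *For each $t\ge0$ there is a nonempty family $\mathcal B_t\subseteq R^{s\times t}$ with*

$$|\mathcal B_t|\le1+3(\omega+1)\Big(tm\ln\rho+\ln\binom sm\Big) \tag{3}$$

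*and the following property. If $P\in R^{t\times s}$ has a right inverse and at most $m$ nonzero columns, then $PB$ is invertible for some $B\in\mathcal B_t$.*

*Proof.* For $t=0$, take the empty matrix. Let $t\ge1$, fix $P$, and choose $B\in R^{s\times t}$ uniformly at random. The additive map $B\mapsto PB$ is onto $R^{t\times t}$, so $PB$ is uniform.

A square matrix over $R$ is invertible exactly when it is invertible modulo every prime dividing $K$. By the Chinese remainder theorem, $PB$ is invertible with probability

$$\prod_{p\mid K}\prod_{j=1}^t(1-p^{-j})\ \ge\ \prod_{i=2}^{\omega+1}\Big(1-\frac1i\Big)\prod_{j\ge2}\zeta(j)^{-1}\ \ge\ \frac1{3(\omega+1)} .$$

Here we used $\prod_{j\ge2}\zeta(j)\le\exp\sum_{j\ge2}(\zeta(j)-1)=e$.

For a given $B$, whether $PB$ is invertible depends only on $P$ modulo $\rho$. There are at most $N=\binom sm\rho^{tm}$ relevant residue classes. Take $M=1+\lfloor3(\omega+1)\ln N\rfloor$ independent random matrices. The probability that all of them fail for some class is at most $Ne^{-M/(3(\omega+1))}<1$. ∎

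Fix these families and define

$$Y_t=\{Bx: B\in\mathcal B_t,\ x\in R^t\}\subseteq R^s .$$

Thus $Y_0=\{0\}$ and $|Y_t|\le|\mathcal B_t|K^t$. We write $y(i)$ for the $i$th coordinate of $y\in R^s$.

A *port assignment* of an oriented graph gives a number $\sigma_v(u)\in[s]$ to each vertex $v$ and each neighbour $u$ of $v$, subject to one rule:

> If $v\to w$, then $\sigma_v(u)\ne\sigma_v(w)$ for every neighbour $u\neq w$ of $v$.

Several in-neighbours of $v$ may share a port.

**Proposition 6.** *Let an oriented graph with edge set $E$ have out-degrees $t_v$ and a port assignment in which each vertex uses at most $m$ ports. For every $\phi:E\to R$ there are vectors $y_v\in Y_{t_v}$ such that*

$$y_u(\sigma_u(v))+y_v(\sigma_v(u))=\phi(uv)\qquad\text{for all }uv\in E. \tag{4}$$

*Proof.* We may assume $E\neq\emptyset$. For each vertex $v$, let $\Phi_v\in R^{E\times s}$ have a $1$ in position $(uv,\sigma_v(u))$ for each neighbour $u$ of $v$, and zeros elsewhere. This matrix has at most $m$ nonzero columns. Equation (4) says that $\sum_v\Phi_vy_v=\phi$.

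Given matrices $B_v\in R^{s\times t_v}$, place the blocks $\Phi_vB_v$ side by side:

$$\Psi=\big[\ \Phi_{v_1}B_{v_1}\ \big|\ \cdots\ \big|\ \Phi_{v_n}B_{v_n}\ \big].$$

This matrix is square, because $\sum_vt_v=|E|$.

Initially, let the columns of $B_v$ be the standard basis vectors indexed by the ports of the out-neighbours of $v$. By the port rule, the columns of $\Phi_vB_v$ are the standard basis vectors indexed by the edges leaving $v$. So $\Psi$ is a permutation matrix.

We claim that whenever $\Psi$ is invertible, any one $B_v$ can be replaced by a member of $\mathcal B_{t_v}$ while keeping $\Psi$ invertible. We may assume $t_v\ge1$. Let $Q$ consist of the $t_v$ rows of $\Psi^{-1}$ corresponding to the block of $v$, and put $P=Q\Phi_v$. Then $PB_v=I$, and $P$ has at most $m$ nonzero columns. By Lemma 5, $PB$ is invertible for some $B\in\mathcal B_{t_v}$.

Let $\Psi'$ be obtained by replacing $B_v$ with $B$. The matrix $\Psi^{-1}\Psi'$ agrees with the identity outside the columns belonging to $v$, and its diagonal block at $v$ is $PB$. Therefore

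$$\det\Psi'=\det\Psi\cdot\det(PB),$$

which is a unit. This proves the claim.

Apply the claim once at each vertex. We obtain an invertible $\Psi$ with $B_v\in\mathcal B_{t_v}$ for every $v$. Solve $\Psi x=\phi$, split $x$ into blocks $x_v\in R^{t_v}$, and put $y_v=B_vx_v$. ∎

**Proof of Theorem 2.** Take $K=k$, $s=\Delta^2+1$, $m=\Delta$ and $d=\lceil D\rceil\le\Delta$. Define a code by

$$X=[s]\times\bigcup_{t=0}^dY_t,\qquad \pi(i,y)=i,\qquad f\big((i,y),(i',y')\big)=y(i')+y'(i),$$

identifying $R$ with $I_k$.

Let $G\in\mathcal F$. By Hakimi's theorem [13], a graph of density at most an integer $d$ has an orientation with out-degrees at most $d$. Fix such an orientation of $G$. Greedily choose $c:V(G)\to[s]$ so that vertices at distance one or two have different colours. Then $\sigma_v(u)=c(u)$ is a port assignment using at most $\Delta$ ports at each vertex. By Proposition 6, the code serves $G$.

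By (3), $|\mathcal B_t|=O_k(\Delta^2)$ for $t\le d$. Hence

$$|X|\le(\Delta^2+1)\cdot O_k(\Delta^2)\sum_{t=0}^dk^t=O_k(\Delta^4k^D),$$

and Lemma 4 gives the first statement. The class of all graphs of maximum degree at most $\Delta$ has density $\Delta/2$ and is closed under disjoint unions. The second statement therefore follows from (2) and the counting bound. ∎

## 4. Computing ports from addresses

When degrees are unbounded, we compute ports by hashing vertex addresses, in the manner of Carter and Wegman [2]. The conflicts we must avoid are those in the out-colourings of [12].

A *fork* in an oriented graph is a path $uvw$ in which at least one edge is directed away from the *centre* $v$. We identify a path with its reverse. The *source* of the fork is $u$ if $u\to v\to w$, and is $v$ if $u\leftarrow v\to w$. If all out-degrees are at most $d$, then each vertex is the source of at most $d^2+\binom d2\le2d^2$ forks.

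The *conflict graph* $\Gamma$ joins two vertices if they are adjacent or are the ends of a fork. An oriented graph is *$(r,\mu)$-sparse* if its vertices can be partitioned into at most $r$ classes, each inducing a subgraph of $\Gamma$ of density at most $\mu$.

**Lemma 7.** *If $\chi_a(G)\le r$ and $1\le d\le r$, then every orientation of $G$ with out-degrees at most $d$ is $(r,2dr)$-sparse.*

*Proof.* Use the colour classes of an acyclic colouring, and root every tree of every two-coloured forest. An edge $uw$ of $\Gamma$ inside a class comes from a fork $uvw$. We charge the edge to one of its ends.

If the fork is a directed path, charge its source. Each vertex receives at most $d^2$ such charges.

Otherwise $u\leftarrow v\to w$. These three vertices lie in one two-coloured tree, so at least one of $u,w$ is a child of $v$ there. Charge that child. A vertex has at most $r-1$ parents over all the forests, so it receives at most $(r-1)(d-1)$ such charges.

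In total each vertex receives at most $2dr$ charges, which bounds the density. ∎

**Lemma 8.** *Let $d,r,\mu$ be positive integers and let $s=200d^2$. There are a set $A$ with $|A|=O(r(r+\mu+d^2))$ and a map $\sigma:A\times A\to[s]$ with the following property. Every $(r,\mu)$-sparse oriented graph with out-degrees at most $d$ has a proper colouring $c:V\to A$ such that $\sigma_v(u)=\sigma(c(v),c(u))$ is a port assignment.*

*Proof.* Put $M=\max(s,r,8\mu+2)$ and choose a prime $p$ with $M<p\le2M$. Let $A=[r]\times\mathbb F_p$ and define

$$\sigma\big((i,x),(j,y)\big)=1+\Big(\big((xy+x^2j)\bmod p\big)\bmod s\Big),$$

using least nonnegative residues.

Given the oriented graph, let $j_v\in[r]$ be the class of $v$. Let $\Gamma'$ consist of the edges of $\Gamma$ inside classes. Form a multigraph $\Lambda$ by adding, for each fork, an edge from its source to each of its other two vertices.

Every nonempty vertex set $S$ spans at most $4d^2|S|$ edges of $\Lambda$ and at most $\mu|S|$ edges of $\Gamma'$. Hence some $z\in S$ satisfies

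$$\frac{\deg_{\Lambda[S]}(z)}{4d^2}+\frac{\deg_{\Gamma'[S]}(z)}{\mu}\le4 .$$

Remove such vertices repeatedly and reverse the order of removal. In the resulting order, each vertex has at most $16d^2$ edges of $\Lambda$ and at most $4\mu$ edges of $\Gamma'$ to earlier vertices. In particular, each vertex is the last vertex of at most $16d^2$ forks.

Following this order, we choose nonzero elements $x_z\in\mathbb F_p$ and put $c(z)=(j_z,x_z)$. We maintain two conditions on the vertices already coloured:

1. Neighbours in $\Gamma'$ have different values of $x$. Consequently, neighbours in $\Gamma$ have different values of $c$.
2. Every fork $uvw$ satisfies $\sigma(c(v),c(u))\ne\sigma(c(v),c(w))$.

Consider a fork $uvw$ whose last vertex is the current vertex $z$. If it violates condition 2, then

$$F=x_v(x_u-x_w)+x_v^2(j_u-j_w)$$

is congruent modulo $p$ to a multiple of $s$ in the interval $(-p,p)$. There are at most $2p/s+1\le3p/s$ such multiples.

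As a polynomial in $x_z$ over $\mathbb F_p$, $F$ has degree at most two and is nonconstant. If $z$ is an end, this holds because $x_v\ne0$. If $z$ is the centre, it holds because $c(u)\ne c(w)$ and $p>r$. So the fork excludes at most $6p/s$ values of $x_z$.

The total number of excluded values is at most

$$1+4\mu+16d^2\cdot\frac{6p}{s}<\frac p2+0.48p<p.$$

Thus the colouring can be completed. Condition 1 makes it proper, and condition 2 is the port rule. ∎

## 5. Fractional density

We first confine the fractional part of the problem to a forest, by a standard rounding argument. Write $e_T(S)$ for the number of edges of $T$ with both ends in $S$.

**Lemma 9.** *If $D(G)\le D$, there are a spanning forest $T$ of $G$ and an orientation of $G-E(T)$, with out-degrees $t_v$, such that*

$$e_T(S)\le\sum_{v\in S}(D-t_v)\qquad\text{for every }S\subseteq V(G).$$

*In particular, $t_v\le\lfloor D\rfloor$ for all $v$.*

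*Proof.* Any set $E'$ of edges, with set of ends $V'$, satisfies $|E'|\le D|V'|$. By the max-flow min-cut theorem, every edge can therefore distribute one unit of weight between its ends so that each vertex receives at most $D$.

Call an edge *split* if both ends receive positive weight from it. Choose a distribution with as few split edges as possible. If the split edges contained a cycle, we could shift equal weight around that cycle until one edge became unsplit. This would leave all vertex totals unchanged, contradicting minimality. So the split edges form a forest $T$.

Direct each unsplit edge away from the end receiving its weight. A set $S$ receives weight at least $e_T(S)+\sum_{v\in S}t_v$ and at most $D|S|$. ∎

We would like to divide the bits of each forest edge between its ends. Recording the division directly could cost about $\log_2\log_2k$ bits per edge, which would lose an unbounded factor in Theorem 1. The following code has an overhead independent of $k$.

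**Proposition 10.** *Let $k\ge2$ and let $D\ge0$ be real. Put $L=\log_2k$, $d=\lfloor D\rfloor+1$ and $\kappa=\lceil\log_2d\rceil$. There is a function $\delta$ from pairs of finite binary strings to $I_k$, depending only on $k$ and $D$, with the following property.*

*Let $T$ be a rooted forest. Let numbers $b_v\le D$ satisfy $b_v\equiv D\pmod1$ and*

$$e_T(S)\le\sum_{v\in S}b_v\qquad\text{for all }S\subseteq V(T).$$

*Then for every $\phi:E(T)\to I_k$ there are binary strings $z_v$ with*

$$|z_v|\le b_vL+\kappa+27$$

*such that $\delta(z_u,z_v)=\phi(uv)$ whenever $u$ is a child of $v$.*

*Proof.* Let $\ell=\lceil L\rceil$ and regard each value of $\phi$ as an $\ell$-bit string. We use a heavy-path decomposition [18] and standard encodings due to Elias [8]. In particular, $\langle n\rangle$ denotes a prefix-free encoding of the positive integer $n$, of length

$$|\langle n\rangle|=2\lfloor\log_2n\rfloor+1\le\min(2n-1,\,3\sqrt n).$$

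**Step 1: classifying the vertices.** Work from the leaves towards the roots. At a vertex $v$, let $W_v$ be the set of children already declared *active*. Define

$$S_v=\{v\}\cup\bigcup_{w\in W_v}S_w,\qquad n_v=|S_v|,$$

$$\theta_v=n_v-\sum_{u\in S_v}b_u,\qquad a_v=\big\lfloor\theta_vL-22\sqrt{n_v}\big\rfloor .$$

Declare $v$ active if it is not a root and $a_v\ge1$. An active vertex will ask its parent to store about $a_v$ bits of the edge between them.

The set $S_v$ spans a tree, so the hypothesis gives $\theta_v\le1$. Hence $a_v\le\ell$. The definitions also give

$$\sum_{w\in W_v}\theta_w=b_v+\theta_v-1\le D<d. \tag{5}$$

If $v$ is active, then $\theta_v\in(0,1]$ and $\theta_v\equiv-n_vD\pmod1$. Thus, **for an active vertex, $n_v$ determines both $\theta_v$ and $a_v$.**

In each nonempty set $W_v$, call one vertex $w$ with maximum $n_w$ *heavy*, and call the others *light*. Every vertex now has one of four types: root, inactive non-root, heavy, or light.

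**Step 2: edges from heavy vertices.** The edges joining heavy vertices to their parents form vertex-disjoint paths. Consider a maximal such path $v_1,\dots,v_j$, where $v_i$ is the heavy child of $v_{i+1}$.

For $1\le i<j$, introduce unknown strings $\alpha_i$ of length $a_{v_i}$ and $\beta_i$ of length $\ell-a_{v_i}$. Let $\alpha_0$ and $\beta_j$ be empty, and put

$$x_{v_i}=\alpha_{i-1}\beta_i\qquad(1\le i\le j).$$

For a string $x$, let $\operatorname{suf}(x)$ be the last $\ell$ bits of $0^\ell x$, and let $\operatorname{pre}(x)$ be the first $\ell$ bits of $x0^\ell$. We claim that the unknowns can be chosen so that

$$\operatorname{suf}(x_{v_i})\oplus\operatorname{pre}(x_{v_{i+1}})=\phi(v_iv_{i+1})\qquad(1\le i<j), \tag{6}$$

where $\oplus$ is bitwise addition modulo two.

The first $a_{v_i}$ bits of the left side equal $\alpha_i$ plus a string depending only on $\alpha_{i-1}$. The remaining bits equal $\beta_i$ plus a string depending only on $\beta_{i+1}$. So we can solve for the $\alpha_i$ in increasing order of $i$, and for the $\beta_i$ in decreasing order. Evaluating the left side of (6) does not require knowing $a_{v_i}$.

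For a vertex $v$ on none of these paths, let $x_v$ be empty.

**Step 3: edges from light vertices.** Group the light children $w$ of each vertex $v$ by the value of $n_w$. Consider a group of $m$ children with common parameters $n,\theta,a$, and put $a^+=a+|\langle n\rangle|$. By the definition of $a$,

$$1\le a^+\le\theta\ell\le\ell .$$

By (5), $m\theta<d$. Therefore

$$m\le\frac{d\ell}{a^+}\le d(\ell-a^++1)\le2^{\kappa+\ell-a^+}.$$

Setting $\tau=\lceil\log_2m\rceil$, we obtain $\tau+a^+\le\ell+\kappa$.

For each $w$ in the group, append $\kappa$ zeros to $\phi(wv)$. Cut the result into a *head* of $\tau$ bits, a *middle* of $a^+$ bits, and a *tail* of $\ell+\kappa-\tau-a^+$ bits. Number the children $0,\dots,m-1$ in nondecreasing order of their heads.

Encode the sorted list of heads as follows. For each of the $2^\tau$ possible values in turn, write its multiplicity as a run of ones, followed by a zero. This takes exactly $m+2^\tau\le3m$ bits.

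The *record* of the group consists of $\langle n\rangle$, $\langle m\rangle$, the encoded heads, and the $m$ middles in order. Its length is determined by $n$ and $m$. Together with one extra marker bit, it occupies at most

$$1+|\langle n\rangle|+|\langle m\rangle|+3m+ma^+\ \le\ m\big(a+2|\langle n\rangle|+5\big)\ \le\ m(a+11\sqrt n) \tag{7}$$

bits.

The *private field* of a light child consists of $\langle n\rangle$, its number within the group written in $\tau$ bits, and its tail. This field has length exactly $\ell-a+\kappa$, which is determined by $n$ alone. The private field and the group's record together determine $\phi(wv)$.

**Step 4: the strings and the decoder.** The private field of an inactive non-root is the $\ell$-bit value of its parent edge. The private field of a root or a heavy vertex is empty. Let $z_v$ be the concatenation of:

1. two bits specifying the type of $v$;
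2. the private field of $v$;
3. the records of the groups of light children of $v$, each preceded by a one, and then a single zero;
4. the string $x_v$.

These parts can be parsed from left to right knowing only $k$ and $D$.

To compute $\delta(z_u,z_v)$, read the type of $u$. If $u$ is an inactive non-root, return its private field. If $u$ is heavy, return $\operatorname{suf}(x_u)\oplus\operatorname{pre}(x_v)$. If $u$ is light, read $n_u$, find the record with that value in $z_v$, and decode as in Step 3. On inputs for which these rules do not produce an element of $I_k$, return $0$. By construction, $\delta(z_u,z_v)=\phi(uv)$ whenever $u$ is a child of $v$.

**Step 5: the length.** Let $W'_v$ be the set of light children of $v$. For each of the four types, the private field and the $\beta$-part of $x_v$ together have length at most $\ell-a_v+\kappa$. For roots this uses $a_v\le\ell$, and for inactive non-roots it uses $a_v\le0$. The $\alpha$-part of $x_v$ has length $a_u$ if $v$ has a heavy child $u$, and is empty otherwise. With (7), this gives

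$$|z_v|\le3+\kappa+\ell-a_v+\sum_{w\in W_v}a_w+11\sum_{w\in W'_v}\sqrt{n_w}.$$

Substitute the definitions of $a_v$ and $a_w$, and use $\ell\le L+1$ and the equality in (5). We obtain

$$|z_v|\le b_vL+\kappa+5+22\Big(\sqrt{n_v}-\sum_{w\in W_v}\sqrt{n_w}+\frac12\sum_{w\in W'_v}\sqrt{n_w}\Big).$$

If $W_v$ is empty, the expression in parentheses equals $1$. Otherwise let $u$ be the heavy child. Since $n_w\le n_u$ for every $w\in W'_v$,

$$\sqrt{n_v}-\sqrt{n_u}\le\frac{1+\sum_{w\in W'_v}n_w}{2\sqrt{n_u}}\le\frac12+\frac12\sum_{w\in W'_v}\sqrt{n_w},$$

so the expression is at most $1/2$. In both cases $|z_v|\le b_vL+\kappa+27$. ∎

## 6. Proof of Theorem 1

We prove a more general statement, which is also needed for Corollary 3.

**Theorem 11.** *Let $\mathcal F$ have density at most $D$, and put $d=\lfloor D\rfloor+1$. Let $r,\mu$ be positive integers. Suppose that every orientation of a graph in $\mathcal F$ with out-degrees at most $d$ is $(r,\mu)$-sparse. Then, for every alphabet $\Sigma$ of size $k\ge2$,*

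$$\lambda_{\mathcal F}(\Sigma)=O\big(d^8\,r(r+\mu+d^2)\,k^D\big).$$

*Proof.* Take $s=200d^2$, $A$ and $\sigma$ from Lemma 8, and order $A$ arbitrarily. Take $L$, $\kappa$ and $\delta$ from Proposition 10.

**The ring.** We choose $K$ close to $k$ with a small product of prime divisors. If $k<2d$, put $K=k$. Otherwise choose $j$ with $d\le k/2^j<2d$ and put $K=2^j\lceil k/2^j\rceil$. In both cases

$$k\le K\le(1+1/d)k,\qquad\rho\le4d,\qquad\omega\le\log_2(4d).$$

Construct the sets $Y_t$ of Section 3 with this $K$ and with $m=s$. For $0\le t<d$ we have $K^t\le ek^t$, so (3) gives

$$|Y_t|=O\big(d^3\log^2(2d)\,k^t\big)=O(d^4k^t).$$

Let $Z_t$ be the set of binary strings of length at most $(D-t)L+\kappa+27$. Then $|Z_t|=O(d\,k^{D-t})$.

**The code.** Define

$$X=A\times\{0,1,\dots,s\}\times\bigcup_{t=0}^{d-1}(Y_t\times Z_t),$$

and let $\pi$ be the projection to $A$. Then

$$|X|\le|A|(s+1)\cdot d\cdot O(d^5k^D)=O(d^8|A|k^D),$$

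which is the required size. For $x=(a,p,y,z)$ and $x'=(a',p',y',z')$ in $X$, write $i=\sigma(a,a')$ and $i'=\sigma(a',a)$, and set

$$f(x,x')=\begin{cases}\delta(z,z')&\text{if }p=i,\\ \delta(z',z)&\text{if }p\ne i\text{ and }p'=i',\\ y(i)+y'(i')&\text{otherwise.}\end{cases}$$

In the last case we regard $I_k$ as a subset of $\mathbb Z/K\mathbb Z$, and replace any value outside $I_k$ by $0$.

**The code serves every $G\in\mathcal F$.** Take the forest $T$ and the orientation of $G-E(T)$, with out-degrees $t_v\le d-1$, from Lemma 9. Root $T$ and direct its edges from child to parent. This orients all of $G$ with out-degrees at most $d$. Lemma 8 gives a proper colouring $c:V(G)\to A$ and the port assignment $\sigma_v(u)=\sigma(c(v),c(u))$.

Put $p_v=0$ if $v$ is a root, and $p_v=\sigma_v(w)$ if $w$ is the parent of $v$. By the port rule, a neighbour $u$ of $v$ satisfies $\sigma_v(u)=p_v$ exactly when $u$ is the parent of $v$.

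Let $\phi:E(G)\to I_k$ be given. The ports restrict to a port assignment of $G-E(T)$. Proposition 6 gives vectors $y_v\in Y_{t_v}$ satisfying (4) on the edges of $G-E(T)$. Proposition 10, with $b_v=D-t_v$, gives strings $z_v\in Z_{t_v}$ encoding $\phi$ on $T$. Put

$$h(v)=(c(v),p_v,y_v,z_v)\in X .$$

Consider an edge $uv$. The three cases in the definition of $f(h(u),h(v))$ occur respectively when $v$ is the parent of $u$, when $u$ is the parent of $v$, and when $uv\notin E(T)$. In each case the value is $\phi(uv)$. Lemma 4 completes the proof. ∎

**Proof of Theorem 1.** The lower bound was proved in Section 2.

For the upper bound, root the two-coloured forests of an acyclic $r$-colouring. Every edge joins a child to its parent in one of these forests, and each vertex has at most $r-1$ parents. Hence $D\le r-1$, and so $d=\lfloor D\rfloor+1\le r$.

By Lemma 7, Theorem 11 applies with $\mu=2dr$. Since $r(r+2dr+d^2)\le4dr^2$, it gives $\lambda_{\mathcal F}(\Sigma)=O(d^9r^2k^D)$. ∎

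## 7. Proof of Corollary 3

**(a)** The lower bound $\Omega(g/\log g)$ is proved in [3]. For the upper bound, let $g$ be large. By Euler's formula, an $n$-vertex graph of Euler genus at most $g$ has at most $3n+3g$ edges. It also has at most $\binom n2$ edges, so its density is $O(\sqrt g)$.

We claim that any orientation of such a graph with out-degrees at most $d$ is $(1,O(d^2\sqrt g))$-sparse. Fix a vertex set $S$. Original edges and forks with source in $S$ account for at most $(d+2d^2)|S|$ edges of $\Gamma[S]$.

Every other edge of $\Gamma[S]$ comes from a fork $u\leftarrow v\to w$ with $v\notin S$. Choose one such fork for each of these edges. Divide the chosen forks into at most $\binom d2$ families so that the centres within each family are distinct. Each family forms a subdivision of a simple graph on $S$. That graph has Euler genus at most $g$, and hence $O(\sqrt g\,|S|)$ edges. This proves the claim.

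Now let $G$ be an oriented graph of Euler genus at most $g$, and put $t=\lfloor\frac14\log_2g\rfloor$. As in [3], we treat a small core separately. Repeatedly delete vertices of degree at most $t$, and let $U$ be the set that remains. Then $(t+1)|U|/2\le3|U|+3g$, so

$$|U|\le\frac{6g}{t-5}=O(g/\log g).$$

The graph $G'=G-E(G[U])$ is $t$-degenerate, so it has density at most $t$. By the claim and Theorem 11, $G'$ has a homomorphism $h$ to an oriented graph $H$ of order

$$O(t^{10}\sqrt g\,2^t)=O(g^{3/4}\log^{10}g).$$

Add a disjoint copy of $G[U]$ to $H$. Give each $u\in U$ the same in-neighbours and out-neighbours in $H$ as $h(u)$. Map $U$ to its copy and map all other vertices by $h$. This is a homomorphism from $G$ to an oriented graph of order $|U|+|V(H)|=O(g/\log g)$.

**(b)** The class of $K_t$-minor-free graphs has density $(\alpha+o(1))t\sqrt{\ln t}$ [19] and acyclic chromatic number $O(t^2)$ [14]. It is closed under disjoint unions. Apply Theorem 1 and (2).

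**(c)** Let $d=\lfloor D\rfloor+1$. For any orientation of $G$ with out-degrees at most $d$, the conflict graph has at most $(d+2d^2)n$ edges. A simple graph with $M$ edges has density at most $\sqrt{M/2}$, so the orientation is $(1,\lceil2d\sqrt n\rceil)$-sparse. Theorem 11 gives $\chi_o(G)=O(d^{10}2^D\sqrt n)$. ∎

We have not optimised the powers of $D+1$ and $\Delta$. It remains open whether $\chi_o(G)=O(2^{\Delta/2})$ for graphs of maximum degree $\Delta$.
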